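\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{parskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diam}{diam}

\title{\large Short proofs of topological weak mixing and diffusion at all times\\ for perturbed rotators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
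\maketitle

\begin{abstract}
We give short and elementary proofs of the two theorems of Fayad and Saprykina on analytic perturbations of a linear Hamiltonian. Generic topological weak mixing follows from one exact computation at a periodic frequency. Diffusion at all times is read off from one Fourier coefficient.
\end{abstract}

\section*{Introduction}

The invariant tori of KAM theory do not separate the energy surfaces of a Hamiltonian system with three or more degrees of freedom. This leaves room for orbits that travel through a whole energy surface, and the existence of such orbits close to an integrable system is a classical problem of Arnol'd and Herman, see \cite{He}.

Fayad and Saprykina \cite{FS} showed that small analytic perturbations of the rotator $H_0(\theta,r)=\la r,\om\ra$ on $\T^d\times\R^d$ can be unstable in two strong senses. The purpose of this note is to give simpler proofs of both of their main theorems. We first recall the two properties. The flow of $H$ is denoted by $\Phi_H^t$, and the projection $(\theta,r)\mapsto r$ by $\pi_r$.

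\begin{definition}[Topological weak mixing]
The flow $\Phi^t_H$ is \emph{topologically weakly mixing} if there are times $t_n\to+\infty$ with the following property. For every $c\in\R$ and all nonempty open subsets $A,B$ of the surface $E_H(c)=\{H=c\}$, the set $\Phi_H^{t_n}(A)$ meets $B$ for all large $n$.
\end{definition}

\begin{definition}[Diffusion at all times]
The flow $\Phi_H^t$ exhibits \emph{diffusion at all times} if, for every nonempty open $A\subset\T^d\times\R^d$, the diameter of $\pi_r(\Phi^t_H(A))$ tends to infinity as $t\to+\infty$. In particular, so does the supremum of $|r|$ over $\Phi^t_H(A)$.
\end{definition}

Fix any $\rho>0$. Let $C^\om_\rho$ be the Banach space of real functions on $\T^d=\R^d/\Z^d$ that extend continuously to the closed strip $\max_j|\operatorname{Im}\theta_j|\le\rho$ and holomorphically to its interior, with the supremum norm over the strip. Let $\cO_\delta$ be its open ball of radius $\delta$ about zero.

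\begin{Main}[\cite{FS}]\label{thA}
Let $d\ge3$. There is a dense set $Y\subset\R^d$ of rationally independent vectors, of cardinality continuum, with the following property. For every $\delta>0$ there is $h\in\cO_\delta$ such that, for every $\om\in Y$, the flow of
$$
H=\la r,\om\ra+h(\theta)
$$
exhibits diffusion at all times.
\end{Main}

A property is called \emph{generic} if it holds on a dense $G_\delta$ set.

\begin{Main}[\cite{FS}]\label{thB}
Let $d\ge2$. For generic $\om\in\R^d$, every $\delta>0$ and generic $(h_1,h_2)\in\cO_\delta\times\cO_\delta$, the flow of
$$
H=\frac{\la r,\om\ra+h_2(\theta)}{1+h_1(\theta)}
$$
is topologically weakly mixing.
\end{Main}

When $\delta>1$, it is understood that we only consider those $h_1$ for which $H$ is defined, that is, for which $1+h_1$ has no zero on $\T^d$. The statements are slightly stronger than in \cite{FS}: the function $h$ in Theorem \ref{thA} does not depend on $\om$, and Theorem \ref{thB} includes $d=2$.

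In \cite{FS} the perturbations are lacunary series adapted to a Liouville vector. One term of the series is shown to stretch small intervals at the relevant time, and the contributions of all earlier and later terms are estimated. For Theorem \ref{thB}, the motion of the angles is moreover represented as a special flow and studied with the stretching estimates of \cite{F}. Genericity is then derived from the resulting example.

None of these estimates is needed here. For Theorem \ref{thA}, minimality shows that the actions spread over any open set of angles as much as over the whole torus, up to an additive constant. Over the whole torus the spread is bounded below by any nonconstant Fourier mode, so the other modes can be ignored. For Theorem \ref{thB}, we let $\om$ vary together with $(h_1,h_2)$ in the category argument. Density can then be checked at a rational $\om$, where the linear flow is periodic and the effect of adding a first integral to $h_1$ or $h_2$ is computed exactly. Unlike \cite[Theorem 2]{FS}, this argument does not exhibit a particular weakly mixing Hamiltonian or an explicit arithmetic condition on $\om$.

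Two ideas are kept from \cite{FS}. One is to cover all large times by overlapping windows of almost resonance. The other is to move the angles with $h_1$, and the actions with a much faster oscillation in $h_2$. The vectors in $Y$ are singular in the sense of Khintchine \cite{Kh}, and we build them from alternating approximations, as in Yoccoz \cite{Y}. Singular vectors were applied to Hamiltonian diffusion by Kozlov and Moshchevitin \cite{KM}, see also \cite{M}. Our use of minimality is familiar from the theorem of Gottschalk and Hedlund \cite{GH}. Starting from periodic flows is the idea of Anosov and Katok \cite{AK,K}. It was combined with Baire's theorem by Fathi and Herman \cite{FH}, and category proofs of weak mixing go back to Halmos \cite{Ha}.

\section{Notations and definitions}

\subsection{General notations}

\begin{itemize}
\item[-] $|\cdot|$ is the maximum norm, and $|x-y|$ is also the induced distance on $\T^d$. The standard basis of $\Z^d$ is $e_1,\dots,e_d$.

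\item[-] $r'=(r_1,\dots,r_{d-1})$ and $\nabla'=(\partial_{\theta_1},\dots,\partial_{\theta_{d-1}})$.

\item[-] For a scalar or vector function $f$ on $\T^d$, we write $\hat f(k)$ for its Fourier coefficients, and
$$
S_\tau f(\theta)=\int_0^\tau f(\theta+s\om)\,ds .
$$

\item[-] Trigonometric polynomials are dense in $C^\om_\rho$, because Fej\'er means converge uniformly on the closed strip. Hence $C^\om_\rho$ is separable. Its inclusion in $C^1(\T^d)$ is continuous by the Cauchy estimates.

\item[-] If $\om$ is rationally independent, every half-orbit $\{\theta+s\om\mid s\ge0\}$ is dense in $\T^d$ (Kronecker's theorem).
\end{itemize}

\subsection{Arithmetic. The set of frequencies $Y$}

\begin{definition}
Let $Y$ be the set of rationally independent $\om\in\R^d$ such that, for every sufficiently large $t$, some $k\in\Z^d\setminus\{0\}$ satisfies
\begin{equation}\label{eqY}
e^{|k|^2}\le t\le\frac1{2|\la k,\om\ra|}.
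\end{equation}
\end{definition}

\begin{lemma}\label{lemY}
If $d\ge3$, every nonempty open subset of $\R^d$ contains continuum many points of $Y$.
\end{lemma}

\begin{proof}
Put $Q_1=2$, $Q_{n+1}=2^{Q_n^3}$, and
$$
\alpha_1=\sum_{n\text{ odd}}\frac1{Q_n},\qquad \alpha_2=\sum_{n\text{ even}}\frac1{Q_n}.
$$
The numbers $\alpha_1,\alpha_2,1$ are rationally independent. Indeed, suppose that $b_1\alpha_1+b_2\alpha_2=\sum_i b_i/Q_i$ is an integer, where $(b_i)$ is a nonzero $2$-periodic sequence of integers. Then $Q_n\sum_{i>n}b_i/Q_i$ is an integer for every $n$. But for large $n$ with $b_{n+1}\ne0$, its modulus lies strictly between $0$ and $1$.

Consider the rationally independent vectors $\om$ such that
$$
(\om_1,\om_2,\om_3)=\lambda\,(\alpha_1+a_1,\ \alpha_2+a_2,\ 1)
$$
with $a_1,a_2$ dyadic rationals. Here $\lambda\ne0$ is arbitrary, and each further coordinate only has to avoid a countable set. So every nonempty open set contains continuum many such $\om$.

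To see that $\om\in Y$, take $n$ large and $j\in\{1,2\}$ of the same parity as $n$. Then $Q_n(\alpha_j+a_j)$ is within $2Q_n/Q_{n+2}$ of an integer $P_n$. The vectors $k_n=Q_ne_j-P_ne_3$ satisfy $Q_n\le|k_n|=O(Q_n)$, so for large $n$
$$
2|\la k_n,\om\ra|\le4|\lambda|\,Q_n\,2^{-Q_{n+1}^3}\le e^{-|k_{n+1}|^2}.
$$
Thus $k_n$ satisfies \eqref{eqY} for $t\in[e^{|k_n|^2},e^{|k_{n+1}|^2}]$, and these intervals cover a half-line.
\end{proof}

\subsection{Orbits in an energy surface}

Let $Z$ be the open set of pairs $(\phi,g)\in C^\om_\rho\times C^\om_\rho$ such that $\phi$ has no zero on $\T^d$, and let
$$
X=\{\om\in\R^d\mid\om_d\ne0\}\times Z .
$$
To $(\om,\phi,g)\in X$ we associate $H=(\la r,\om\ra+g)/\phi$. The surface $E_H(c)$ has the equation $\la r,\om\ra=c\phi-g$, so $(\theta,r')\in\T^d\times\R^{d-1}$ are global coordinates on it. On this surface Hamilton's equations read
$$
\dot\theta=\frac{\om}{\phi},\qquad \dot r=\frac{\nabla(c\phi-g)}{\phi}.
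$$
They are solved by the change of time $dt=\phi\,d\tau$. The flow is complete, and for $(\theta,r)\in E_H(c)$ and $\tau\in\R$,
\begin{equation}\label{flow}
\Phi_H^{S_\tau\phi(\theta)}(\theta,r)=\bigl(\theta+\tau\om,\ r+S_\tau\nabla(c\phi-g)(\theta)\bigr).
\end{equation}

In view of \eqref{flow}, the next definition asks for orbit segments of energy $c$ that, up to small errors, start at angle $x$, end at angle $y$, last for time $t$ and displace $r'$ by $v$.

\begin{definition}
For $n\ge1$, let $K_n=\T^d\times\T^d\times[-n,n]^{d-1}\times[-n,n]$. Let $U_n$ be the set of $(\om,\phi,g)\in X$ for which there is $t>n$ such that, for every $(x,y,v,c)\in K_n$, the system
\begin{equation}\label{system}
\begin{aligned}
|\theta-x|&<1/n, &\qquad |\theta+\tau\om-y|&<1/n,\\
|S_\tau\phi(\theta)-t|&<1/n, &\qquad |S_\tau\nabla'(c\phi-g)(\theta)-v|&<1/n
\end{aligned}
\end{equation}
has a solution $(\theta,\tau)\in\T^d\times\R$.
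\end{definition}

\section{Proofs of the main theorems}

Each theorem rests on one proposition. The two propositions are proved in Section \ref{S_stretch}.

\subsection{The construction for Theorem \ref{thA}}

\begin{proposition}\label{propA}
Let $\om$ be rationally independent, let $h\in C^2(\T^d)$, and put $H=\la r,\om\ra+h(\theta)$. For every nonempty open $A\subset\T^d\times\R^d$ there is a constant $C$ such that
$$
\diam\pi_r(\Phi_H^t(A))\ \ge\ 4t\,|k|\,|\hat h(k)|-C
$$
for all $t>0$ and $k\in\Z^d\setminus\{0\}$ with $t|\la k,\om\ra|\le1/2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thA}]
By Lemma \ref{lemY}, the set $Y$ is dense and has cardinality continuum. The function
$$
h(\theta)=\varepsilon\sum_{k\in\Z^d}e^{-|k|^2}e^{2\pi i\la k,\theta\ra}
$$
is real and entire, and it belongs to $\cO_\delta$ for small $\varepsilon>0$. Given $\om\in Y$ and a large $t$, take $k=k(t)$ as in \eqref{eqY}. Then $t|\hat h(k)|\ge\varepsilon$, and Proposition \ref{propA} gives
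$$
\diam\pi_r(\Phi_H^t(A))\ge4\varepsilon|k(t)|-C.
$$
Since $0<|\la k(t),\om\ra|\le1/(2t)$, we have $|k(t)|\to\infty$ as $t\to+\infty$.
\end{proof}

\begin{remark}
Proposition \ref{propA} also covers the example of \cite[Theorem 1]{FS}. In the notation used there, $k=(q_n,0,-p_n)$ gives the lower bound $2q_n-C$ for $t\in[e^{q_n},q_{n+1}/4]$, and $k=(0,q_n',-p_n')$ gives $2q_n'-C$ for $t\in[e^{q'_n},q'_{n+1}/4]$. These intervals cover a half-line.
\end{remark}

\subsection{The category argument for Theorem \ref{thB}}

\begin{proposition}\label{propB}
For every $n\ge 1$, the set $U_n$ is dense in $X$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thB}]
\emph{The sets $U_n$ are open.} For fixed $t$, a solution $(\theta,\tau)$ of \eqref{system} remains a solution when $(\om,\phi,g)$ and $(x,y,v,c)$ are slightly changed. Since $K_n$ is compact, a time $t$ that works for one point of $X$ works for a neighborhood of it.

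\emph{Every point of $\bigcap_nU_n$ gives a topologically weakly mixing flow.} Let $t_n>n$ be the times given by the definition of $U_n$. Let $A,B$ be nonempty open subsets of some $E_H(c)$. In the coordinates $(\theta,r')$, pick $(x,u)\in A$ and $(y,u+v)\in B$. For large $n$ we have $(x,y,v,c)\in K_n$, so \eqref{system} with $t=t_n$ has a solution $(\theta^{(n)},\tau_n)$. Put $z_n=(\theta^{(n)},u)\in E_H(c)$ and $s_n=S_{\tau_n}\phi(\theta^{(n)})$. By \eqref{flow} and \eqref{system},
$$
z_n\to(x,u),\qquad\Phi_H^{s_n}(z_n)\to(y,u+v),\qquad t_n-s_n\to0 .
$$
Since the flow is continuous, $\Phi_H^{t_n}(z_n)\to(y,u+v)$ as well. Hence $z_n\in A$ and $\Phi_H^{t_n}(z_n)\in B$ for all large $n$.

\emph{Fixing the frequency.} This is the argument of the Kuratowski--Ulam theorem. Let $(W_i)$ be a countable base of nonempty open subsets of $Z$. The projection $\Omega_{n,i}$ of $U_n\cap(\R^d\times W_i)$ to $\R^d$ is open, and it is dense by Proposition \ref{propB}. So $\Omega=\bigcap_{n,i}\Omega_{n,i}$ is a dense $G_\delta$ set. For $\om\in\Omega$, each open set $\{(\phi,g)\mid(\om,\phi,g)\in U_n\}$ meets every $W_i$, and is therefore dense in $Z$. By Baire's theorem, the intersection of these sets over $n$ is a dense $G_\delta$ subset of $Z$. It remains to restrict it to the open set of pairs $(1+h_1,h_2)\in Z$ with $h_1,h_2\in\cO_\delta$.
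\end{proof}

\section{Stretching}\label{S_stretch}

\subsection{Stretching of the actions by one harmonic}

\begin{proof}[Proof of Proposition \ref{propA}]
Put $f_t=S_t\nabla h$. The set $A$ contains $V\times\{r_0\}$ for some $r_0$ and some nonempty open $V\subset\T^d$. By \eqref{flow} with $\phi=1$ and $g=h$,
$$
\pi_r(\Phi_H^t(A))\supset r_0-f_t(V).
$$
By Kronecker's theorem and compactness, there is $\ell$ such that every $\theta\in\T^d$ has $\theta+s\om\in V$ for some $s\in[0,\ell]$. For such $s$,
$$
|f_t(\theta+s\om)-f_t(\theta)|=|f_s(\theta+t\om)-f_s(\theta)|\le2\ell\max|\nabla h| .
$$
Hence $\diam f_t(V)\ge\diam f_t(\T^d)-C$, with $C=4\ell\max|\nabla h|$. Since $k\ne0$, subtracting a constant from $f_t$ does not change $\hat f_t(k)$. Therefore
$$
\diam f_t(\T^d)\ge\max|f_t-f_t(0)|\ge|\hat f_t(k)|
=2\pi|k|\,|\hat h(k)|\,\left|\frac{\sin\pi t\la k,\om\ra}{\pi\la k,\om\ra}\right|
\ge4t\,|k|\,|\hat h(k)|,
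$$
where we used $|\sin\pi x|\ge2|x|$ for $|x|\le1/2$.
\end{proof}

\subsection{Stretching of the angles and actions at a periodic frequency}

A long periodic orbit of the linear flow already leads from any angle $x$ to a point near any angle $y$. We add to $\phi$ and $g$ two oscillating first integrals of this flow. A small displacement of the starting angle then adjusts the travel time, and a much smaller one adjusts the change in the actions.

\begin{proof}[Proof of Proposition \ref{propB}]
Fix $n$ and a nonempty open set $O\subset X$. We construct a point of $O\cap U_n$.

\emph{Step 1. A periodic frequency.} Choose $(\om^0,\phi,g)\in O$ with $\om^0$ rationally independent and with $\phi,g$ trigonometric polynomials. The following two properties hold for $\om=\om^0$.
\begin{itemize}
\item[$(a)$] $\la k,\om\ra\ne0$ for each of the finitely many $k\ne0$ with $\hat\phi(k)\ne0$ or $\hat g(k)\ne0$.
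\item[$(b)$] For all $x,y\in\T^d$ there is $s\in\R$ with $|x+s\om-y|<1/(2n)$.
\end{itemize}
Both persist for $\om$ near $\om^0$, the second by compactness of $\T^d\times\T^d$. So we can fix $\om\in\Q^d$ that satisfies $(a)$, $(b)$ and $(\om,\phi,g)\in O$. Let $L$ be a positive integer with $L\om\in\Z^d$. In $(b)$ we may then take $s\in[0,L]$.

Let $m=\hat\phi(0)$, which is nonzero because $\phi$ has no zero. If $T\in L\Z$, then $T\om\in\Z^d$, and by $(a)$ the operator $S_T$ annihilates every nonconstant harmonic of $\phi$ and $g$. Hence
\begin{equation}\label{periodic}
S_{T+s}\phi=mT+S_s\phi,\qquad S_{T+s}\nabla'(c\phi-g)=S_s\nabla'(c\phi-g).
\end{equation}

\emph{Step 2. The perturbation.} For an integer $N\ge1$, consider the trigonometric polynomial
$$
w_N(\theta)=N\sum_{j=1}^{d-1}\sin\psi_j,\qquad\psi_j=2\pi NL(\om_d\theta_j-\om_j\theta_d).
$$
It satisfies $w_N(\theta+s\om)=w_N(\theta)$, and $\partial_{\theta_j}w_N=2\pi N^2L\om_d\cos\psi_j$ for $j<d$. Since $|L\om_d|\ge1$, we can give the phases $\psi_1,\dots,\psi_{d-1}$ arbitrary values modulo $2\pi$ by moving each of $\theta_1,\dots,\theta_{d-1}$ by at most $1/N$. Consequently:
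\begin{itemize}
\item[$(c)$] On every closed ball of radius $1/N$, the function $w_N$ takes all values in $[-N,N]$, and $\nabla'w_N$ takes all values in $[-N,N]^{d-1}$.
\end{itemize}

For integers $N,M\ge1$ and $T\in L\Z\setminus\{0\}$, set
$$
\tilde\phi=\phi+\frac{w_N}{T},\qquad\tilde g=g-\frac{w_M}{T}.
$$
For $s\in[0,L]$, $|v|\le n$ and $|c|\le n$, introduce the functions of $\theta$
$$
F=S_s\phi,\qquad G=S_s\nabla'(c\phi-g)+c\nabla'w_N-v .
$$
Note that $F$ does not depend on $N,M,T$, and $G$ does not depend on $M,T$. The functions $w_N$, $w_M$ and their gradients are constant along the linear flow, so \eqref{periodic} gives the identities
\begin{equation}\label{key}
\begin{aligned}
S_{T+s}\tilde\phi-mT&=F+w_N+\frac sT\,w_N,\\
S_{T+s}\nabla'(c\tilde\phi-\tilde g)-v&=G+\nabla'w_M+\frac sT\,\nabla'(cw_N+w_M).
\end{aligned}
\end{equation}

We now choose $N$, $M$ and $T$, in this order. All bounds are uniform over the compact range of $(s,v,c)$.
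\begin{itemize}
\item[-] Let $C_1\ge1$ bound the supremum norm and the Lipschitz constant of $F$ on $\T^d$. Take $N>4nC_1$.
\item[-] Let $C_2\ge1$ bound the supremum norms and the Lipschitz constants of $F+w_N$ and $G$ on $\T^d$. Take $M>4nC_2$.
\item[-] Take $T\in L\Z$ of the same sign as $m$, with $|T|$ so large that $mT>n$, that $(\om,\tilde\phi,\tilde g)\in O$, and that the two terms with the factor $s/T$ in \eqref{key} have norm less than $1/(2n)$ on $\T^d$.
\end{itemize}

\emph{Step 3. Solving the system.} Let $(x,y,v,c)\in K_n$, and take $s\in[0,L]$ as in $(b)$. Applying $(c)$ to $w_N$ and then to $w_M$, we find points $\xi$ and $\theta$ such that
$$
\begin{aligned}
|\xi-x|&\le1/N, &\qquad w_N(\xi)&=-F(x),\\
|\theta-\xi|&\le1/M, &\qquad \nabla'w_M(\theta)&=-G(\xi).
\end{aligned}
$$
Then $|\theta-x|<1/(2n)$. Since $T\om\in\Z^d$, property $(b)$ gives $|\theta+(T+s)\om-y|<1/n$. Moreover,
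$$
\begin{aligned}
|(F+w_N)(\theta)|&\le|F(\xi)-F(x)|+\frac{C_2}M\le\frac{C_1}N+\frac{C_2}M<\frac1{2n},\\
|(G+\nabla'w_M)(\theta)|&=|G(\theta)-G(\xi)|\le\frac{C_2}M<\frac1{2n}.
\end{aligned}
$$
By \eqref{key}, the pair $(\theta,T+s)$ solves \eqref{system} for $(\om,\tilde\phi,\tilde g)$ and $t=mT$. This time $t$ does not depend on $(x,y,v,c)$, so $(\om,\tilde\phi,\tilde g)\in O\cap U_n$.
\end{proof}

\end{document}
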